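\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
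\numberwithin{equation}{section}

\title{Anderson localization and Hall conductance for Pauli and Dirac
operators with random magnetic fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two dimensional Pauli and massless Dirac operators with an alloy
type random magnetic field. The field may change sign, its fluctuations may be
arbitrarily large, and its mean may be any nonzero number. We prove Anderson
and dynamical localization in a neighborhood of the zeroth Landau level, which
in general is not isolated in the spectrum. We show that this level carries
exactly one quantum of Hall conductance. We also prove a Wegner estimate at
small nonzero energies that is linear in both the volume and the length of the
energy interval.
\end{abstract}

\section{Introduction}

An electron with spin, moving in the plane in a magnetic field $B$, is described
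by the Pauli operator $(p-A)^2-\sigma_3B$, where $p=-i\nabla$ and
$\nabla\times A=B$. This is the square of the massless Dirac operator
$D=\sigma\cdot(p-A)$, which also governs the low energy electrons of graphene.
In this paper $B$ is a stationary random field, and there is no other disorder.

For spinless particles, localization by magnetic disorder was first obtained
when the random flux vanishes locally, or when the vector potential itself is
stationary \cite{KNNN,HK,U,GHK}. Erd\H os and Hasler \cite{EH} removed this
restriction; see \cite{EH2,EH3} for the lattice and for higher band edges. The
field in \cite{EH} must have a positive lower bound and independent components
on arbitrarily short scales. Their Wegner estimate contains a high power of the
volume, and localization is shown at the bottom of the spectrum, where
eigenvalues are rare.

Spin changes the problem. A field with nonzero mean produces a flat band of
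Aharonov--Casher zero modes \cite{AC}, the zeroth Landau level. This band is
isolated if $B$ has a positive lower bound, or if $B$ differs from a nonzero
constant by the Laplacian of a bounded function \cite{R}. For a strong random
field neither is true. A disc of radius $r$ in which the field is reversed occurs
with probability $e^{-Cr^2}$ and binds a state of energy $e^{-cr^2}$. The gap
therefore closes, and one expects the density of states to follow a power law
instead of a Lifshitz tail, with an exponent that is small when the mean field
is small. (For zero mean see \cite{CN}.) So the usual starting point of a
localization proof is missing. The flat band also has a nonzero Chern number,
which normally signals delocalized states nearby. The closest results known to
us concern electric disorder: \cite{BCZ} treats the edges of a spectral gap of a
Dirac operator, and \cite{DMP} treats point impurities, which leave part of each
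Landau level degenerate.

We show that the Hall plateaus next to the zeroth Landau level survive magnetic
disorder of any strength. For an alloy type field with nonzero mean, whose
couplings have a bounded density, the spectrum of $D$ near zero is pure point
and dynamically localized. The Hall conductance is constant on both sides of
zero and jumps by one at zero. We need no sign condition, no short scale
components and no small parameter.

We do not prove localization for fields of zero mean, or at high energies. In
particular, it remains open whether a random magnetic field localizes all states
of a spinless particle in the plane. The recent proof of pure point spectrum for
the planar Anderson model \cite{OA} relies on the Hamiltonian being real, so it
does not apply to that question.

\section{Definition of the random magnetic field}

The magnetic field is
\be\label{B}
 B(x)=B_\om(x)=B_{\rm det}(x)+\sum_{z\in\Z^2}\om_z\,u(x-z).
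\ee
The Wegner estimate requires the first of the following hypotheses, and the
other results require the second.

\medskip\noindent
{\bf (R)} $B_{\rm det}\in C^1(\R^2)$ is bounded, and $u\in C^1_0(\R^2)$ satisfies
$\int u\ne0$. Both are real. The $\om_z$ are independent, take values in
$[-1,1]$, and have densities bounded by a constant $v_\infty$.

\medskip\noindent
{\bf (A)} {\bf (R)} holds, $B_{\rm det}$ is $\Z^2$-periodic, the $\om_z$ have a
common density $v$, and the mean field
$$
 b:=\int_{[0,1]^2}B_{\rm det}+(\E\,\om_0)\int u
$$
is not zero.

\medskip
We put $M:=\|B_{\rm det}\|_\infty+\sup_x\sum_z|u(x-z)|$, so that $|B|\le M$. The
ratio $M/|b|$ may be arbitrarily large.

Let $A\in C^1$ satisfy $\nabla\times A=B$, and write
$\partial=\partial_1-i\partial_2$, $\bar\partial=\partial_1+i\partial_2$. Define
$$
 Q:=-i\partial-(A_1-iA_2),\qquad
 D:=\begin{pmatrix}0&Q\\ Q^*&0\end{pmatrix}.
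$$
The operator $D$ is essentially self-adjoint on $C_0^\infty$. The two components
of the Pauli operator $D^2$ are
$$
 \wt H:=QQ^*=(p-A)^2-B,\qquad H:=Q^*Q=(p-A)^2+B .
$$
For a square $\Lambda$, let $H_\Lambda$ be the restriction of $H$ to $\Lambda$
with Dirichlet boundary conditions. For $\psi\in H^1_0(\Lambda)$ we have
\be\label{forms}
 \|Q\psi\|^2=\|(p-A)\psi\|^2+\la\psi,B\psi\ra=\|Q^*\psi\|^2+2\la\psi,B\psi\ra .
\ee

We write $\Lambda_L(x)$ for the square of side $L$ centered at $x$, and
$\bD(x,r)$ for the open disc. For $x\in\Z^2$, $\chi_x$ is the characteristic
function of the cell $\Lambda_1(x)$. We set $\la x\ra=(1+|x|^2)^{1/2}$, and
$\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The diamagnetic inequality gives
\be\label{weyl}
 \Tr\one_{[0,1]}(H_\Lambda)\le C|\Lambda|,\qquad
 \|\chi_x\one_{[-1,1]}(D)\|_{HS}\le C .
\ee

Under {\bf (A)}, a lattice shift of $\om$ changes $D$ by a translation followed
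by a gauge transformation. Let $\cT(T):=\E\,\Tr\chi_0T\chi_0$ be the trace per
unit area. The finite volume densities of states converge vaguely to the
density of states defined by $\cT$ \cite{DIM}. Thus for bounded open intervals
\be\label{ids}
 \cT\one_I(H)\le\liminf_{L\to\infty}L^{-2}\,\E\,\Tr\one_I(H_{\Lambda_L(0)}).
\ee
For a Borel set $I\subset(0,\infty)$, put $S=QH^{-1/2}\one_I(H)$. Then
$S^*S=\one_I(H)$ and $SS^*=\one_I(\wt H)$. Stationarity gives
$\sum_x\E\|\chi_xS\chi_0\|^2_{HS}=\sum_x\E\|\chi_0S\chi_{-x}\|_{HS}^2$, that is,
\be\label{susy}
 \cT\one_I(H)=\cT\one_I(\wt H).
\ee

\section{Main results}

We begin with the Wegner estimate. It holds for any mean field, including zero.

\begin{theorem}\label{thm:wegner}
Assume {\bf (R)}. There are $E_1\in(0,1]$ and $C$, depending only on $u$ and $M$,
such that
$$
 \E\,\Tr\one_I(H_\Lambda)\le C\,v_\infty^2\,\lambda^{-2}\,|I|\,|\Lambda|
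$$
for all $\lambda>0$, all intervals $I\subset[\lambda,E_1^2]$ and all squares with
$|\Lambda|\ge1$.
\end{theorem}

\noindent{\it Remark.} Suppose that $B$ has independent components on all scales
$2^{-k}$, as in \cite{EH}. Condition on all scales but one and dilate by $2^k$.
Fields and energies are then multiplied by $4^{-k}$. For such fields the theorem
therefore gives a bound $C|I||\Lambda|$ on every compact subset of $(0,\infty)$,
with no sign condition on $B$.

\medskip
Our principal result is localization around the zeroth Landau level.

\begin{theorem}\label{thm:loc}
Assume {\bf (A)} and let $q>0$. There is $E_0>0$ such that, almost surely, the
spectrum of $D$ in $[-E_0,E_0]$ is pure point and the eigenfunctions with nonzero
eigenvalues in this interval decay exponentially. Moreover,
\be\label{dyn}
 \E\,\sup_{|f|\le1}\big\|\chi_x\,f(D)\one_{[-E_0,E_0]}(D)\,\chi_y\big\|
 \le C\la x-y\ra^{-q},\qquad x,y\in\Z^2,
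\ee
where the supremum is over Borel functions.
\end{theorem}

In particular, the Pauli operator has pure point spectrum in $[0,E_0^2]$, and
\eqref{dyn} applies to both $e^{-itD}$ and $e^{-itD^2}$. The interval includes the
flat band.

Let $\Pi:=\one_{\{0\}}(D)$, $w:=x_1+ix_2$ and $U:=w/|w|$. Following \cite{ASS,BES},
we define the Hall conductance of a projection $P$, in units of $e^2/h$, as the
charge transported by the insertion of one flux quantum:
$$
 \sigma_{\rm H}(P):=\dim{\rm coker}\,(PUP)-\dim\ker(PUP).
$$
Here $PUP$ acts on ${\rm Ran}\,P$ and is required to be Fredholm.

\begin{theorem}\label{thm:hall}
Assume {\bf (A)}.
\begin{itemize}
\item[(a)] We have $\cT(\Pi)=|b|/2\pi$, and
$\E\|\chi_x\Pi\chi_y\|\le C_q\la x-y\ra^{-q}$ for every $q$.
\item[(b)] There is $E_0>0$ such that, almost surely, for every interval
$I\subset[-E_0,E_0]$,
$$
 \sigma_{\rm H}(\one_I(D))=
 \begin{cases}{\rm sgn}\,b,&0\in I,\\ 0,&0\notin I.\end{cases}
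$$
\end{itemize}
\end{theorem}

Thus the Fermi projection $\one_{[0,\mu]}(D^2)$ of the Pauli operator has Hall
conductance ${\rm sgn}\,b$ for all $\mu\in[0,E_0^2]$. In the particle-hole
symmetric normalization for $D$, the two plateaus have the values $\pm\frac12$.

The last theorem shows that the localized interval is filled with spectrum as
soon as the disorder is able to cancel the flux through a cell.

\begin{theorem}\label{thm:spec}
Assume {\bf (A)}, and suppose that $\int_{[0,1]^2}B_{\rm det}+s_0\int u=0$ for some
$s_0\in{\rm supp}\,v$. Then there is $E_2>0$ such that
$[-E_2,E_2]\subset\sigma(D)$ almost surely.
\end{theorem}

An example is $B_{\rm det}=0$ with $\om_z$ uniform on $[-1+\delta,1]$, where
$0<\delta<1$. The profile $u$ may have any amplitude.

Section \ref{sec:ideas} explains the method. Theorem \ref{thm:wegner} is proved in
Section \ref{sec:wegner}, up to Proposition \ref{prop:lower}, which is proved in
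Section \ref{sec:lower}. Section \ref{sec:spec} contains the proof of Theorem
\ref{thm:spec}. The initial length scale estimate is established in Section
\ref{sec:initial}. It is applied to the zero modes in Section \ref{sec:zero}, and
to the multiscale analysis in Section \ref{sec:msa}. The Hall conductance is
computed in Section \ref{sec:hall}.

Constants $c,C$ may change from line to line. In Sections \ref{sec:wegner} and
\ref{sec:lower} they depend only on $u$ and $M$. Afterwards they may depend on the
whole model and on $q$. The antiunitary map $(\phi,\psi)\mapsto(\bar\psi,\bar\phi)$
takes $D(A)$ to $-D(-A)$ and $U$ to $\bar U$. From Section \ref{sec:spec} on we may
therefore assume that $b>0$.

\section{Main ideas of the proofs}\label{sec:ideas}

The derivative of an eigenvalue with respect to the magnetic field is a local
average of the current. The idea of deriving a Wegner estimate from a lower bound
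on these averages is due to \cite{EH}. There the current is nonzero because $B$ is
positive. For a Dirac eigenfunction $(\phi,\psi)$ with energy $E$, the current is
the product $F=\bar\phi\psi$, and it satisfies the classical identity
$$
 \partial F=iE\,(|\phi|^2-|\psi|^2).
$$
Suppose that $E$ and the lattice averages of $F$ are small. The identity then
forces $|\phi|^2$ and $|\psi|^2$ to have comparable mass on large discs, while
their product is small. This is impossible, since $\phi$ and $\bar\psi$ are nearly
holomorphic up to nonvanishing factors. To obtain the optimal volume dependence,
we count how often an eigenvalue can cross a given energy when one local parameter
varies.

For the initial estimate we use a form of H\"ormander's inequality \cite{Ho}: if
$\varphi\ge0$ and $B-\Delta\varphi\ge\beta>0$, then $H\ge2\beta e^{-2\varphi}$. We
construct $\varphi$ by spreading the negative part of the field over its
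surroundings, as in a divisible sandpile \cite{LP}. The resulting lower bound is
extremely small, but only on small isolated clusters. An Agmon weight \cite{Ag}
that is constant on these clusters then gives decay, even though low lying
eigenvalues are not rare. For fields of one sign, H\"ormander's inequality was
combined with Agmon estimates by Christ \cite{Ch}.

Both arguments use the same smoothing kernel. Fix a radial
$g\in C_0^\infty(\bD(0,1))$ with $g\ge0$ and $\int g=1$. Set
$$
 g_r:=r^{-2}g(\cdot/r),\qquad
 \Gamma_r:=\tfrac1{2\pi}\big(g_r*\log|\cdot|-\log|\cdot|\big).
$$
By Newton's theorem $\Gamma_r$ vanishes outside $\bD(0,r)$, and
\be\label{Gamma}
 \Gamma_r\ge0,\qquad \Delta\Gamma_r=g_r-\delta_0,\qquad
 \|\Gamma_r\|_1\le r^2/4,\qquad\|\nabla\Gamma_r\|_1\le r .
\ee

\section{Proof of the Wegner estimate}\label{sec:wegner}

We vary the couplings in directions that preserve the total flux. Let
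$u_j(x):=\int_0^1u(x-se_j)\,\rd s$ for $j=1,2$, so that $\int u_j=\int u\neq0$. For
$\nu=(z,j)\in\Z^2\times\{1,2\}$ define
$$
 a_{(z,1)}:=(0,u_1(\cdot-z)),\qquad a_{(z,2)}:=(-u_2(\cdot-z),0),\qquad
 \alpha_\nu:=(a_\nu)_1-i(a_\nu)_2 .
$$
Then $\nabla\times a_\nu=u(\cdot-z)-u(\cdot-z-e_j)$. Replacing
$(\om_z,\om_{z+e_j})$ by $(\om_z+t,\om_{z+e_j}-t)$ therefore replaces $Q$ by
$Q-t\alpha_\nu$, up to a gauge transformation. Let $S_\nu$ be a square centered at
$z$, of a fixed size, that contains $\Lambda_1(z)$ and ${\rm supp}\,\alpha_\nu$.

All eigenvalues of $H_\Lambda$ are positive. Indeed, a solution of $Q\psi=0$ is
locally an antiholomorphic function times a nonvanishing factor, so it cannot have
compact support unless it is zero. If $H_\Lambda\psi=E^2\psi$ with $E>0$, we set
$\phi:=Q\psi/E$ and extend both functions by zero. Then $\|\phi\|=\|\psi\|$, and
\be\label{weak}
 \la\phi,Q\eta\ra=E\la\psi,\eta\ra\qquad\mbox{for all }\eta\in H^1_0(\Lambda).
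\ee
On each eigenspace we define the gauge invariant quadratic forms
$$
 J_\nu(\psi):=\re\la\phi,\alpha_\nu\psi\ra,\qquad
 m_\nu(\psi):=\int_{S_\nu}\big(|\psi|^2+|\phi|^2+|(p-A)\psi|^2\big).
$$
By \eqref{forms}, there is a constant $C_0\ge1$ such that
\be\label{msum}
 \sum_\nu m_\nu(\psi)\le C_0\|\psi\|^2\qquad\mbox{if }E\le1 .
\ee

The following deterministic bound is proved in the next section.

\begin{proposition}\label{prop:lower}
There is $E_1\in(0,1]$, depending only on $u$ and $M$, with the following property.
Let $B\in C^1$ satisfy $|B|\le M$, let $\Lambda$ be a square, and let $\psi$ be a
normalized eigenfunction of $H_\Lambda$ with eigenvalue $E^2\le E_1^2$. Then
$$
 \sum_\nu|J_\nu(\psi)|\ge E .
$$
\end{proposition}

Fix $\nu$, and let $t$ range over the interval in which both modified couplings
remain in $[-1,1]$. The forms $\|(Q-t\alpha_\nu)\psi\|^2$ on $H_0^1(\Lambda)$ define
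an analytic family of type (B) with compact resolvent. It has an orthonormal basis
of analytic eigenfunctions $\psi_k(t)$ with analytic eigenvalues $E_k(t)^2$
\cite[Chapter VII]{K}. By first order perturbation theory, this basis diagonalizes
$J_\nu$ on each eigenspace, and
\be\label{FH}
 E_k'(t)=-J_\nu(\psi_k(t)).
\ee
For $0<\e\le1$, we call the pair $(k,t)$ {\it transversal} if
$|J_\nu(\psi_k(t))|>\e\,m_\nu(\psi_k(t))$.

\begin{lemma}\label{lm:count}
For every $E>0$ there are at most $C\e^{-2}$ transversal pairs with $E_k(t)=E$.
\end{lemma}

\begin{proof}
Consider $n$ such pairs for which $J_\nu$ has the same sign, say positive. Denote
their parameters by $t_i$ and their eigenfunctions by $\psi_i$, rescaled so that
$m_\nu(\psi_i)=1$. Write $\alpha=\alpha_\nu$ and $\phi_i=(Q-t_i\alpha)\psi_i/E$. We
claim that
\be\label{orth}
 \la\phi_i,\alpha\psi_l\ra+\la\alpha\psi_i,\phi_l\ra=0\qquad\mbox{for }i\ne l .
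\ee
If $t_i=t_l$, this is the diagonalization noted above. In general, \eqref{weak} at
$t_i$ with $\eta=\psi_l$ gives
$$
 (t_l-t_i)\la\phi_i,\alpha\psi_l\ra=E\big(\la\psi_i,\psi_l\ra-\la\phi_i,\phi_l\ra\big).
$$
Exchanging $i$ and $l$ and conjugating shows that
$(t_i-t_l)\la\alpha\psi_i,\phi_l\ra$ has the same value. This proves \eqref{orth}
for $t_i\ne t_l$.

For $c\in\C^n$ put $\psi_c=\sum c_i\psi_i$ and $\phi_c=\sum c_i\phi_i$. By
\eqref{orth} and transversality,
\be\label{definite}
 \re\la\phi_c,\alpha\psi_c\ra\ge\e|c|^2 .
\ee
Choose a gauge in which $|A|\le C$ on $S_\nu$. Then $|A+ta_\nu|\le C$ on $S_\nu$ for
all $t$ under consideration. Hence the quadratic form
$c\mapsto\int_{S_\nu}(|\nabla\psi_c|^2+|\phi_c|^2)$ has trace at most $Cn$. It is
therefore at most $2C|c|^2$ on a subspace of dimension at least $n/2$.

Let $k\ge1$ satisfy $k^2<n/2$, and divide $S_\nu$ into $k^2$ equal squares. The
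subspace contains a unit vector $c$ such that $\psi_c$ has mean zero on each of
them. By the Poincar\'e inequality, $\|\psi_c\|_{L^2(S_\nu)}\le C/k$. Now
\eqref{definite} gives $\e\le C/k$, and so $n\le C\e^{-2}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:wegner}.}
Let $I':=\{E>0:E^2\in I\}$, so that $|I'|\le|I|/(2\sqrt\lambda)$. Choose
$\e:=\sqrt\lambda/(2C_0)$ and define
$$
 X_\nu:=\sum_{E\in I'}\big(\Tr_E|J_\nu|-\e\,\Tr_E\,m_\nu\big).
$$
Here the forms are regarded as Hermitian matrices on $\ker(H_\Lambda-E^2)$, and
$\Tr_E$ is the trace over this space. The trace norm of a matrix dominates the sum
of the moduli of its diagonal entries in any orthonormal basis. Proposition
\ref{prop:lower} and \eqref{msum} thus give
\be\label{Xsum}
 \sum_\nu X_\nu\ge\tfrac12\sqrt\lambda\;\Tr\one_I(H_\Lambda).
\ee
Along a line in the direction $\nu=(z,j)$, we evaluate $X_\nu$ in the basis
$\psi_k(t)$. Pairs that are not transversal give a nonpositive contribution. By
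\eqref{FH}, the change of variables $E=E_k(t)$ and Lemma \ref{lm:count},
$$
 \int\max(X_\nu,0)\,\rd t
 \le\sum_k\int\one_{I'}(E_k(t))\,|E_k'(t)|\,
 \one_{\{(k,t)\ {\rm transversal}\}}\,\rd t\le C\e^{-2}|I'| .
$$
We bound the joint density of $\om_z$ and $\om_{z+e_j}$ by $v_\infty^2$, and integrate
also over their sum and over the other couplings. This yields
$\E X_\nu\le Cv_\infty^2\e^{-2}|I'|$. Only $C|\Lambda|$ of the squares $S_\nu$ meet
$\Lambda$, so the theorem follows from \eqref{Xsum}.\qed

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

Let $F:=\bar\phi\psi\in L^1(\R^2)$. For real $\theta\in C^\infty(\R^2)$ we have
$Q(\theta\psi)=E\theta\phi-i(\partial\theta)\psi$. Taking $\eta=\theta\psi$ in
\eqref{weak}, we obtain
\be\label{dF}
 \partial F=iE\,(|\phi|^2-|\psi|^2)
\ee
in the sense of distributions on the whole plane. In particular
$\|\partial F\|_1\le2E$. Note also that
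\be\label{JF}
 J_{(z,1)}(\psi)=\int u_1(\cdot-z)\,\im F,\qquad
 J_{(z,2)}(\psi)=-\int u_2(\cdot-z)\,\re F .
\ee
Suppose that $\sum_\nu|J_\nu(\psi)|<E$. We show in three steps that $E$ cannot be
arbitrarily small.

\medskip\noindent{\it Step 1: the current is small.}
Since $\int u_j\neq0$, the Poincar\'e inequality on the squares $S_\nu$ gives
$$
 \|f\|_1\le C\Big(\sum_z\Big|\int u_j(\cdot-z)f\Big|+\|\nabla f\|_1\Big),
 \qquad f\in W^{1,1}(\R^2).
$$
Let $F_r:=g_r*F$. By \eqref{Gamma}, $F_r-F=(\bar\partial\Gamma_r)*\partial F$, so
$\|F_r-F\|_1\le2rE$. Moreover $\|\nabla F_r\|_1\le Cr^{-1}\|F\|_1$. We apply the
inequality above to $\im F_r$ with $j=1$, and to $\re F_r$ with $j=2$. Using
\eqref{JF}, we get
$$
 \|F\|_1\le C\big(E+rE+r^{-1}\|F\|_1\big).
$$
A large fixed $r$ now gives
\be\label{Fsmall}
 \|F\|_1\le C_1E ,
\ee
where $C_1$ depends only on $u$.

\medskip\noindent{\it Step 2: choice of a disc.}
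Let $R:=8C_1\|\nabla g\|_1$. For $y\in\R^2$ put $\theta_y:=g((\cdot-y)/R)$ and
$$
 n_\psi(y):=\int\theta_y|\psi|^2,\qquad n_\phi(y):=\int\theta_y|\phi|^2,
$$
$$
 n(y):=\int_{\bD(y,3R)}(|\psi|^2+|\phi|^2),\qquad f(y):=\int_{\bD(y,3R)}|F| .
$$
By \eqref{dF}, $|n_\phi(y)-n_\psi(y)|\le E^{-1}\int|\nabla\theta_y||F|$. Integrating
over $y$ and using \eqref{Fsmall}, we find
$$
 \int n_\psi=R^2,\qquad\int|n_\phi-n_\psi|\le\frac{R^2}8,\qquad
 \int n=18\pi R^2,\qquad\int f\le9\pi R^2C_1E .
$$
Therefore the function
$$
 n_\psi-2|n_\phi-n_\psi|-\frac n{72\pi}-\frac f{36\pi C_1E}
$$
has a positive integral, and it is positive at some point $y$. We translate $y$ to
the origin and multiply $\psi$ and $\phi$ by the same constant, so that
\be\label{disc}
 n_\psi(0)=1,\qquad n_\phi(0)\ge\tfrac12,\qquad n(0)\le72\pi,\qquad
 f(0)\le36\pi C_1E .
\ee
In the Poincar\'e gauge we also have $|A|\le2MR$ on $\bD(0,3R)$.

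\medskip\noindent{\it Step 3: compactness.}
Suppose that there are fields, squares $\Lambda^{(k)}$ and functions
$\psi_k,\phi_k$ satisfying \eqref{disc}, with $E_k\to0$. The equation
$Q_k\psi_k=E_k\phi_k$ holds on all of $\R^2$, because $\psi_k\in H_0^1(\Lambda^{(k)})$.
Thus $\partial\psi_k$ is bounded in $L^2(\bD(0,3R))$. By ellipticity of $\partial$,
$\psi_k$ is bounded in $H^1_{\rm loc}$ of this disc. Along a subsequence,
$\psi_k\to\psi$ in $L^2_{\rm loc}$ and $A_k\to A$ weak-$*$ in $L^\infty$. The limit
satisfies
$$
 \partial\psi=i(A_1-iA_2)\psi,\qquad\int\theta_0|\psi|^2=1 .
$$
The Cauchy transform provides a continuous $h$ with $\partial h=i(A_1-iA_2)$ on the
disc. Then $e^{-h}\psi$ is antiholomorphic and not identically zero. Hence
$\psi\neq0$ almost everywhere in $\bD(0,3R)$.

It follows that $\bD(0,2R)\subset\Lambda^{(k)}$ for large $k$. Otherwise, for
infinitely many $k$, $\psi_k$ would vanish on a half-plane that meets $\bD(0,2R)$.
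It would then vanish on a subset of $\bD(0,5R/2)$ of measure at least $cR^2$, which
contradicts $\psi_k\to\psi$.

Consequently \eqref{weak} gives $Q_k^*\phi_k=E_k\psi_k$ in $\bD(0,2R)$. By
ellipticity of $\bar\partial$, a further subsequence of $\phi_k$ converges to some
$\phi$ in $L^2(\bD(0,R))$. The last bound in \eqref{disc} shows that $\phi\psi=0$, so
$\phi=0$ in $\bD(0,R)$. This contradicts $n_\phi(0)\ge\frac12$.\qed

\section{Deterministic spectrum}\label{sec:spec}

{\bf Proof of Theorem \ref{thm:spec}.}
Consider the configuration $\om_z\equiv s_0$. Its field is periodic with zero flux
per cell, so it equals $\Delta\varphi$ for a periodic $\varphi$. In the gauge
$A=(-\partial_2\varphi,\partial_1\varphi)$ we have
$Q=e^\varphi(-i\partial)e^{-\varphi}$. A Bloch solution of $Q\psi=0$ is $e^\varphi$
times a bounded antiholomorphic function, hence a multiple of $e^\varphi$. The lowest
Bloch eigenvalue of $H$ therefore vanishes at quasimomentum zero and nowhere else.
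Since it is continuous, the spectrum of this periodic operator contains an interval
$[0,E_2^2]$.

Almost surely, for every $\delta>0$ and $L$, there is a square of side $L$ on which
all $|\om_z-s_0|\le\delta$. We translate compactly supported approximate
eigenfunctions of the periodic operator into such squares. In a suitable local gauge
the two operators differ by terms that vanish as $\delta\to0$; compare
\cite[Section 8]{EH}. By the Weyl criterion, $[0,E_2^2]\subset\sigma(H)$ almost
surely. Finally, $\sigma(D)$ is symmetric and $D^2=\wt H\oplus H$.\qed

\section{Initial length scale estimates}\label{sec:initial}

The densities of the couplings are not used in this section or the next.

\begin{lemma}\label{lm:hor}
Let $\varphi\in C^2(\R^2)$ be nonnegative, and let $Q_0$ be the operator belonging to
the vector potential $A_0=A-(-\partial_2\varphi,\partial_1\varphi)$, whose field is
$B-\Delta\varphi$. Then for $\psi\in H_0^1(\Lambda)$
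\be\label{hor}
 \|Q\psi\|^2\ge\|Q_0e^{-\varphi}\psi\|^2
 \ge2\int(B-\Delta\varphi)\,e^{-2\varphi}|\psi|^2 .
\ee
\end{lemma}

\begin{proof}
We have $Q=e^\varphi Q_0e^{-\varphi}$ and $e^\varphi\ge1$. The second inequality is
\eqref{forms} for $Q_0$.
\end{proof}

The basic choice of weight is $\varphi_r:=\Gamma_r*(M-B)$. By \eqref{Gamma},
\be\label{phir}
 0\le2\varphi_r\le Mr^2,\qquad B-\Delta\varphi_r=B_r:=g_r*B .
\ee
We call a site $y\in\Z^2$ {\it $r$-bad} if $B_r<b/2$ somewhere in $\Lambda_1(y)$.

Since $\E B$ is periodic with mean $b$, we have $\E B_r=b+O(r^{-1})$. Also
$|\nabla B_r|\le C/r$. For large $r$, a bad site thus satisfies
$B_r(y)-\E B_r(y)\le-b/4$. The random part of $B_r(y)$ is a linear combination of at
most $Cr^2$ couplings, with coefficients of size at most $Cr^{-2}$. By Hoeffding's
inequality there is $\kappa\in(0,1]$ such that
\be\label{bad}
 \P(y\mbox{ is $r$-bad})\le e^{-\kappa Mr^2}\qquad\mbox{for large }r .
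\ee
For large $r$ this event depends only on the $\om_z$ with $|z-y|\le2r$.

\begin{proposition}\label{prop:tail}
For $0<\delta\le1$ and $|\Lambda|\ge1$,
\be\label{tail}
 \E\,\Tr\one_{[0,\delta]}(H_\Lambda)\le C|\Lambda|\delta^\kappa,\qquad
 \cT\one_{[0,\delta]}(H)+\cT\one_{(0,\delta]}(\wt H)\le C\delta^\kappa .
\ee
In particular $\ker H=\{0\}$ almost surely.
\end{proposition}

\begin{proof}
By \eqref{weyl} we may assume that $\delta$ is small. Define $r$ by
$\delta=\frac b4e^{-Mr^2}$, and use Lemma \ref{lm:hor} with $\varphi=\varphi_r$. By
the min-max principle, $\Tr\one_{[0,\delta]}(H_\Lambda)$ is at most the number of
Dirichlet eigenvalues of $Q_0^*Q_0$ in $[0,b/4]$. Let $Y$ be the union of the
$r$-bad cells that meet $\Lambda$. On $\Lambda$,
$$
 Q_0^*Q_0-\tfrac b2=(p-A_0)^2+B_r-\tfrac b2\ge(p-A_0)^2-2M\one_Y .
$$
The magnetic Lieb--Thirring inequality bounds the number of eigenvalues of the
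right hand side in $(-\infty,-b/4]$ by $CM^2|Y|/b$. The first estimate now follows
from \eqref{bad}. The second follows from \eqref{ids} and \eqref{susy}.
\end{proof}

A square $\Lambda=\Lambda_L(x)$ is {\it suitable} if $x\in\Z^2$ and $L$ is an odd
multiple of $3$. Let $\chi^{\rm int}$ and $\chi^{\rm out}$ be the characteristic
functions of $\Lambda_{L/3}(x)$ and $\Lambda_L(x)\setminus\Lambda_{L-2}(x)$. We call
$\Lambda$ {\it $\lambda$-good} if $\lambda\notin\sigma(H_\Lambda)$ and
$$
 \|\chi^{\rm out}(H_\Lambda-\lambda)^{-1}\chi^{\rm int}\|\le e^{-\sqrt L}.
$$

\begin{proposition}\label{prop:initial}
Let $q>0$ and $\delta_L:=\frac14e^{-(\log L)^3}$. For all sufficiently large $L$ and
every suitable square $\Lambda$ of side $L$,
$$
 \P\big(\Lambda\mbox{ is $\lambda$-good for all }\lambda\le\delta_L\big)\ge1-L^{-q}.
$$
\end{proposition}

\begin{proof}
Put $s:=\log L$, and define $r$ by $Mr^2=s/2$. Let $\cB$ be the set of $r$-bad sites
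in $\Lambda$. By \eqref{bad}, a given site is bad with probability at most
$L^{-\kappa/2}$. Fix an integer $N$ with $N\kappa/2\ge q+3$. We work on the event
\be\label{event}
 \cB\mbox{ does not contain $N$ points with all mutual distances in }(4r,2s^2].
\ee
By independence, this event fails with probability at most
$L^2(Cs^4)^NL^{-N\kappa/2}\le L^{-q}$.

\medskip\noindent{\it Step 1: a lower bound on $H_\Lambda$.}
Fix $\zeta\in C_0^\infty(\bD(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on
$\Lambda_1(0)$. Define
$$
 f:=2M\sum_{y\in\cB}\zeta(\cdot-y),\qquad\varphi:=\varphi_r+\Gamma_s*f\ge0 .
$$
Then $B_r+f\ge b/2$ on $\Lambda$. By \eqref{event}, the part of $\cB$ in any disc of
radius $s^2$ is covered by $N$ closed discs of radius $4r$. It thus has at most
$CNr^2$ points, and $g_s*f\le CNr^2/s^2\le b/4$ for large $L$. Hence
$$
 B-\Delta\varphi=B_r+f-g_s*f\ge b/4\qquad\mbox{on }\Lambda .
$$
The function $\Gamma_s*f$ is at most $Cs^2$, and it vanishes outside
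$Z:=\bigcup_{y\in\cB}\bD(y,2s)$. Lemma \ref{lm:hor} and \eqref{phir} give
$H_\Lambda\ge W:=\frac b2e^{-2\varphi}$, where
\be\label{W}
 W\ge\tfrac b2L^{-1/2}\ \mbox{ outside }Z,\qquad W\ge4\delta_L\ \mbox{ everywhere}.
\ee

\medskip\noindent{\it Step 2: the Agmon distance.}
Let $Z':=\bigcup_{y\in\cB}\bD(y,3s)$. Suppose that a chain in $\cB$, with steps
shorter than $6s$, reaches distance $12Ns$ from its starting point. For each
$0\le k<N$ it then contains a point whose distance from the start lies in
$[12ks,12ks+6s)$. For large $L$ these $N$ points violate \eqref{event}. So every
connected component of $Z'$ has diameter at most $24Ns+6s<s^2$.

Let $\rho(x)$ be the infimum, over rectifiable paths from the inner square
$\{\chi^{\rm int}=1\}$ to $x$, of the length of the part of the path outside $Z$.
Then $\rho$ is $1$-Lipschitz, it is locally constant on $Z$, and it vanishes on the
inner square.

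A path whose endpoints are at distance $s^2$ contains a point outside $Z'$. The
disc of radius $s$ about this point misses $Z$, and the path has length at least
$s$ in that disc. A path from the inner square to $\{\chi^{\rm out}=1\}$ contains at
least $L/(4s^2)-1$ consecutive paths of this kind. Therefore
\be\label{rho}
 \rho\ge L/(5s)\qquad\mbox{where }\chi^{\rm out}=1 .
\ee

\medskip\noindent{\it Step 3: decay.}
Let $\gamma:=\frac12b^{1/2}L^{-1/4}$. By \eqref{W}, $\gamma^2|\nabla\rho|^2\le W/2$.
For $\lambda\le\delta_L$ we have $\lambda\notin\sigma(H_\Lambda)$. Let
$\psi=(H_\Lambda-\lambda)^{-1}h$ with $h=\chi^{\rm int}h$. In the sense of forms,
$$
 \re\la e^{2\gamma\rho}\psi,h\ra
 =\la e^{\gamma\rho}\psi,(H_\Lambda-\lambda-\gamma^2|\nabla\rho|^2)e^{\gamma\rho}\psi\ra
 \ge\delta_L\|e^{\gamma\rho}\psi\|^2 .
$$
Since $e^{\gamma\rho}h=h$, we get $\|e^{\gamma\rho}\psi\|\le\delta_L^{-1}\|h\|$. By
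\eqref{rho},
$$
 \|\chi^{\rm out}\psi\|\le4e^{s^3}e^{-\gamma L/(5s)}\|h\|\le e^{-\sqrt L}\|h\|
$$
for large $L$.
\end{proof}

We record a standard consequence of goodness. Let $|\lambda|\le1$ and $L\ge9$, and
let $\psi$ be a weak solution of $(H-\lambda)\psi=0$ in a $\lambda$-good square
$\Lambda=\Lambda_L(x)$. Choose a smooth cutoff $\theta$ that equals one on
$\Lambda_{L-1}(x)$ and is supported in $\Lambda_{L-1/2}(x)$. Then
$\theta\psi=(H_\Lambda-\lambda)^{-1}[H,\theta]\psi$. The interior gradient estimate
\cite[Appendix B]{EH} bounds $\|[H,\theta]\psi\|$ by $C\|\chi^{\rm out}\psi\|$, and
$\|\chi_xQ\psi\|$ by $C\|\chi^{\rm int}\psi\|$. Hence
\be\label{edi}
 \|\chi_x\psi\|+\|\chi_xQ\psi\|\le Ce^{-\sqrt L}\,\|\psi\|_{L^2(\Lambda)} .
\ee

\section{The zero modes}\label{sec:zero}

{\bf Proof of Theorem \ref{thm:hall} (a).}
Since $\ker H=\{0\}$, we may identify $\Pi$ with the projection onto
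$\cN:=\ker Q^*=\ker\wt H$. By \eqref{susy},
$$
 \cT(\Pi)=\cT(e^{-t\wt H})-\cT(e^{-tH})\qquad\mbox{for all }t>0 .
$$
The Feynman--Kac--It\^o formula \cite{BHL} gives
$$
 e^{-t\wt H}(x,x)-e^{-tH}(x,x)=\frac1{4\pi t}\,
 \Big\la e^{-i\oint_XA}\;2\sinh\int_0^tB(X_\tau)\,\rd\tau\Big\ra ,
$$
where the average is over Brownian bridges $X$ from $x$ to $x$. For $t\le1$ this is
bounded uniformly in $x$ and $\om$, and it tends to $B(x)/2\pi$ as $t\to0$. By
dominated convergence, $\cT(\Pi)=b/2\pi$.

To prove decay, let $|x-y|_\infty$ be large. Let $L$ be the largest odd multiple of
$3$ not exceeding $|x-y|_\infty$. Put $\Lambda=\Lambda_L(x)$, $\e=e^{-L^{1/4}}$ and
$R_\e:=\e(\wt H+\e)^{-1}$. For a unit vector $f=\chi_yf$, set
$$
 \eta:=(\wt H+\e)^{-1}f,\qquad\psi:=Q^*\eta .
$$
Then $\|\psi\|^2\le\la\eta,f\ra\le\e^{-1}$. In $\Lambda$ we have
$Q\psi=-\e\eta=-R_\e f$, and therefore $(H+\e)\psi=0$ there. If $\Lambda$ is
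$(-\e)$-good, \eqref{edi} yields
$$
 \|\chi_xR_\e\chi_y\|\le C\e^{-1/2}e^{-\sqrt L}.
$$
By Proposition \ref{prop:initial}, this fails with probability at most $L^{-q}$, and
in that case we use $\|R_\e\|\le1$. Finally, the spectral theorem gives
$$
 \|\chi_x(R_\e-\Pi)\|\le\sqrt\e+\|\chi_x\one_{(0,\sqrt\e]}(\wt H)\|_{HS}.
$$
By \eqref{tail}, the expectation of the right hand side is at most $C\e^{\kappa/4}$.
Together these bounds give $\E\|\chi_x\Pi\chi_y\|\le CL^{-q}$.\qed

\section{Multiscale analysis}\label{sec:msa}

We apply the multiscale analysis to $H=(p-A)^2+B$. Up to a gauge transformation,
$H_\Lambda$ depends only on the field in $\Lambda$. There is thus a constant $c_u$
such that the goodness of $\Lambda_L(x)$ and of $\Lambda_L(y)$ is determined by
disjoint sets of couplings whenever $|x-y|_\infty\ge L+c_u$. For an interval $I$ and
$\xi>0$, consider the following two statements about suitable squares.

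\medskip\noindent
$W(I,L,\xi)$: for all $\lambda\in I$ and all $\Lambda$ of side $L$,
$$
 \P\big({\rm dist}(\lambda,\sigma(H_\Lambda))\le e^{-L^{1/5}}\big)\le L^{-4\xi-2}.
$$

\noindent
$G(I,L,\xi)$: whenever $|x-y|_\infty\ge L+c_u$,
$$
 \P\big(\forall\lambda\in I:\ \Lambda_L(x)\mbox{ or }\Lambda_L(y)
 \mbox{ is $\lambda$-good}\big)\ge1-L^{-2\xi}.
$$

The next theorem is \cite[Theorem 3.2.2, Corollary 3.2.6 and Section 3.3]{S}, with
the parameters $\Theta=1/5$ and $\beta=1/2$; see also \cite{DS}. We use it in the form
for random magnetic fields given in \cite[Section 10]{EH}.

\begin{theorem}\label{thm:msa}
Let $I_0$ be a bounded open interval, and suppose that $W(I_0,L,\xi)$ holds for all
large $L$. Then there is $L^*$ with the following property. If $I\subset I_0$ is an
open interval and $G(I,L_0,\xi)$ holds for some $L_0\ge L^*$, then $G(I,L_k,\xi)$ holds
along a sequence $L_k\to\infty$ with $L_{k+1}\le L_k^2$. Almost surely, the spectrum of
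$H$ in $I$ is pure point with exponentially decaying eigenfunctions.
\end{theorem}

The structural hypotheses of this theorem hold for our model. Stationarity and
independence at a distance hold for the gauge invariant norms involved. The Weyl
bound is \eqref{weyl}. The geometric resolvent inequality and the eigenfunction
decay inequality are proved in \cite[Section 10]{EH} for $(p-A)^2+V$, with constants
that depend on $V$ only through $\|V\|_\infty$; here $V=B$ and $|B|\le M$. Finally,
$\la x\ra^{-2}e^{-H}$ is Hilbert--Schmidt by the diamagnetic inequality. So for
spectrally almost every energy there is a generalized eigenfunction with
polynomially bounded local $L^2$ norms.

\medskip\noindent{\bf Proof of Theorem \ref{thm:loc}.}
Take $\xi=q$ and $I_0=(-1,E_1^2/2)$. Let $\lambda\in I_0$, and let $\eta>0$ be small. We
use \eqref{tail} if $\lambda\le2\eta^{1/4}$, and Theorem \ref{thm:wegner} otherwise. In
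both cases
$$
 \P\big({\rm dist}(\lambda,\sigma(H_\Lambda))\le\eta\big)\le C|\Lambda|\,\eta^{\kappa/4}.
$$
Hence $W(I_0,L,\xi)$ holds for all large $L$. By Proposition \ref{prop:initial},
$G((-\delta_L,\delta_L),L,\xi)$ also holds for all large $L$. Fix such an $L_0\ge L^*$
with $\delta_{L_0}<E_1^2/2$, and put $E_0^2:=\delta_{L_0}/2$. By Theorem \ref{thm:msa},
$H$ has pure point spectrum in $[0,E_0^2]$.

The nonzero parts of $H$ and $\wt H$ are unitarily equivalent, so $D$ has pure point
spectrum in $[-E_0,E_0]$. Its eigenfunctions with eigenvalue $E\ne0$ have the form
\be\label{Psi}
 \Psi=(Q\psi/E,\ \psi),\qquad H\psi=E^2\psi .
\ee
They decay exponentially by the interior gradient estimate.

Let $P_E:=\one_{\{E\}}(D)$, and define the eigenfunction correlator
$$
 \cC(x,y):=\sum_{0<|E|\le E_0}\|\chi_xP_E\|_{HS}\,\|\chi_yP_E\|_{HS}.
$$
By \eqref{weyl} and the Schwarz inequality, $\cC\le C$. We claim that
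\be\label{corr}
 \E\,\cC(x,y)\le C\la x-y\ra^{-q}.
\ee
For large $|x-y|$, let $L$ be the largest $L_k$ with $L_k+c_u\le|x-y|_\infty$. Then
$L\ge c|x-y|^{1/2}$. Put $\e=e^{-L^{1/4}}$. By \eqref{tail} and the Schwarz inequality,
the eigenvalues with $E^2\le\e$ contribute at most $C\e^\kappa$ to \eqref{corr}.

If $E^2>\e$ and $\Lambda_L(x)$ is $E^2$-good, then \eqref{edi} and \eqref{Psi} give
$$
 \|\chi_xP_E\|_{HS}\le C\e^{-1/2}e^{-\sqrt L}\,\|\one_{\Lambda_L(x)}P_E\|_{HS}.
$$
The same holds with $y$ in place of $x$. On the event in $G$, these eigenvalues
therefore contribute at most $CL\e^{-1/2}e^{-\sqrt L}$, again by \eqref{weyl} and the
Schwarz inequality. The complementary event contributes at most
$CL^{-2q}\le C|x-y|^{-q}$. This proves \eqref{corr}.

The supremum in \eqref{dyn} is at most $\cC(x,y)+\|\chi_x\Pi\chi_y\|$. So \eqref{dyn}
follows from \eqref{corr} and Theorem \ref{thm:hall} (a).\qed

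\section{The Hall conductance}\label{sec:hall}

{\bf Proof of Theorem \ref{thm:hall} (b).}
Take $E_0$ from the previous section with $q=123$. The function
${\cal K}(x,y):=\cC(x,y)+\|\chi_x\Pi\chi_y\|$ is bounded, and
$\sum_{x,y}\la x\ra^{-3}\la x-y\ra^{120}{\cal K}(x,y)$ has finite expectation. Using
${\cal K}\le C{\cal K}^{1/12}$, we conclude that almost surely
\be\label{as}
 {\cal K}(x,y)\le C_\om\la x\ra^{1/4}\la x-y\ra^{-10}.
\ee
Almost surely we also have $\cN\ne\{0\}$, by ergodicity and part (a). The rest of the
proof is deterministic.

\medskip\noindent{\it Step 1: the Fredholm property.}
Let $V:=w/\la x\ra$, and let $P$ be the spectral projection of $D$ onto any Borel
subset of $[-E_0,E_0]$. The values of $V$ on the cells at $x$ and $y$ differ by at most
$C\la x-y\ra/\la x\ra$. By \eqref{as},
\be\label{comm}
 \|\chi_x[P,V]\chi_y\|\le C_\om\la x\ra^{-3/4}\la x-y\ra^{-9},
\ee
with a constant independent of $P$. The Schur test gives
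\be\label{far}
 \|\one_{\{|x|>R\}}[P,V]\|\le C_\om R^{-3/4}.
\ee
Write $L^2_s:=\la x\ra^{-s}L^2$. For $0\le s\le6$, the same test shows that
\be\label{maps}
 P:L^2_s\to L^2_{s-1/4},\qquad [P,V],\,[P,\bar V]:L^2_s\to L^2_{s+3/4}.
\ee

Each $\chi_xP$ is compact by \eqref{weyl}. Hence $[P,V]$, $(1-|V|^2)P$ and $(U-V)P$ are
compact. It follows that $PVP$ and $PUP$ are Fredholm on ${\rm Ran}\,P$ and have the
same index. This index is additive over mutually orthogonal projections of the kind
considered. It remains to show that $\sigma_{\rm H}(P)=0$ if $P\Pi=0$, and that
$\sigma_{\rm H}(\Pi)=1$.

\medskip\noindent{\it Step 2: the localized states.}
This step follows an idea from \cite{BES,EGS}. Let $P\Pi=0$. By \eqref{as}, every $P_E$
with $0<|E|\le E_0$ has finite rank: fix $x$ with $\chi_xP_E\ne0$, and sum
$\|\chi_yP_E\|_{HS}^2$ over $y$. Enumerate the eigenvalues belonging to $P$, and let
$P^{(n)}$ be obtained from $P$ by removing the first $n$ of them. Then
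$\sigma_{\rm H}(P^{(n)})=\sigma_{\rm H}(P)$, and $\|\chi_xP^{(n)}\|_{HS}\to0$ for each $x$.
Together with \eqref{far}, this gives
$$
 \|[P^{(n)},V]\|\to0,\qquad\|(1-|V|^2)P^{(n)}\|\to0 .
$$
So $P^{(n)}VP^{(n)}$ is invertible on ${\rm Ran}\,P^{(n)}$ for large $n$, and
$\sigma_{\rm H}(P)=0$.

\medskip\noindent{\it Step 3: the zero modes.}
Locally, the elements of $\cN$ are holomorphic functions of $w$ times a fixed
continuous nonvanishing factor. Thus $\psi\in\cN$ and $w\psi\in L^2$ imply
$w\psi\in\cN$. Likewise, $\eta\in\cN$ and $\eta(0)=0$ imply $\eta/w\in\cN$. Let
$T:=\Pi V\Pi$ on $\cN$. We first show that
\be\label{claim}
 \psi\in\cN,\quad\eta\in\cN\cap L^2_1,\quad T\psi=\Pi\la x\ra^{-1}\eta
 \qquad\Longrightarrow\qquad w\psi=\eta .
\ee
Indeed, for $\psi\in\cN$ we have the identity
$$
 \psi=\Pi\bar V\,T\psi+\Pi\la x\ra^{-2}\psi+[\Pi,\bar V][V,\Pi]\psi .
$$
By \eqref{maps}, $T\psi\in L^2_{7/4}$, and all three terms on the right lie in
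$L^2_{3/2}$. Hence $h:=w\psi-\eta$ belongs to $\cN$. It satisfies
$\Pi\la x\ra^{-1}h=0$, so $\int\la x\ra^{-1}|h|^2=0$. This proves \eqref{claim}.

Taking $\eta=0$ in \eqref{claim} shows that $T$ is injective.

Next, evaluation at the origin is a continuous functional on $\cN$. It is nonzero,
because we can divide a nonzero element of $\cN$ by a power of $w$. By \eqref{maps},
$\cN\cap L^2_1$ is dense in $\cN$, so it contains some $\eta$ with $\eta(0)\ne0$. By
\eqref{claim}, $\Pi\la x\ra^{-1}\eta$ is not in the range of $T$. Thus
$\dim{\rm coker}\,T\ge1$.

Finally, let $\eta\in\cN$ be orthogonal to the range of $T$, with $\eta(0)=0$. Then
$$
 0=\la\eta,V(\eta/w)\ra=\int\la x\ra^{-1}|\eta|^2,
$$
so $\eta=0$. Thus $\dim{\rm coker}\,T\le1$. We conclude that
$\sigma_{\rm H}(\Pi)=1$.\qed

\end{document}
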